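\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{The $k$-Ellipse as a Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-ellipse is the locus of points in the plane with a prescribed sum of distances to $k$ foci. Taking the distances themselves as coordinates, we show that for $k\geq 3$ a generic $k$-ellipse is birational to a complete intersection of $k-3$ quadrics and one quartic. This model is smooth for odd $k$ and has $\binom{k-1}{k/2}$ nodes for even $k$. The genus formula of Jiang and Han follows by adjunction, with no study of the singularities of the plane curve. The model also gives short proofs of their theorems on those singularities and on the dual curve.
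\end{abstract}

\maketitle

\section{Introduction}

Fix \emph{foci} $(u_1,v_1),\dots,(u_k,v_k)\in\R^2$ and a \emph{radius} $r$. The \emph{$k$-ellipse} with these data is the set of real solutions of
\begin{equation}\label{eq:kellipse}
\sum_{i=1}^k\sqrt{(x-u_i)^2+(y-v_i)^2}=r .
\end{equation}
Allowing complex solutions, with all choices of the square roots, and taking the closure in $\CP^2$, we obtain the \emph{algebraic $k$-ellipse} $C$. This definition makes sense for any \emph{configuration} $(u_1,v_1,\dots,u_k,v_k,r)\in\C^{2k+1}$. A statement holds for \emph{generic} configurations if it holds outside a proper Zariski closed subset of $\C^{2k+1}$. We shall see that a generic $C$ is irreducible, so it is the Zariski closure of the real locus \eqref{eq:kellipse} whenever that locus is infinite. Throughout, we put
\[
n_k=\begin{cases}0 & k\text{ odd},\\[2pt] \binom{k-1}{k/2}=\frac12\binom{k}{k/2} & k\text{ even}.\end{cases}
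\]

Nie, Parrilo and Sturmfels \cite{NPS} found that $C$ has degree $2^k-2n_k$. In \cite[Section 5]{NPS} they posed the following problem.

\begin{question}
Find the genus of $C$, its singular points, and the degree of its dual curve.
\end{question}

Jiang and Han \cite{JH} answered it. We give new proofs of their three theorems.

\begin{thm}\label{thm:genus}
For $k\geq 2$, a generic algebraic $k$-ellipse is irreducible of geometric genus
\[
g_k=(k-2)2^{k-2}+1-n_k .
\]
For $k\geq3$, this holds for every choice of distinct real foci not all on a line, and all but finitely many $r$.
\end{thm}

\begin{thm}\label{thm:singularities}
Let $k\geq 3$. At each of the circular points $[\pm\mathrm{i}:1:0]$, a generic algebraic $k$-ellipse has $2^{k-2}-n_k$ branches, which are ordinary cusps with distinct tangents. In particular, its multiplicity there is twice the number of branches. All its other singularities are nodes.
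\end{thm}

\begin{thm}\label{thm:dual}
The dual curve of a generic algebraic $k$-ellipse has degree
\[
d_k^\vee=(k+1)2^{k-1}-4n_k .
\]
\end{thm}

The last sentence of Theorem \ref{thm:genus} is a refinement that comes with our proof. For $k\leq2$ the curve is a smooth conic, of genus $0$ and with dual of degree $2$, as the theorems assert. We therefore assume $k\geq3$ from now on.

The proof in \cite{JH} obtains the genus from the singularities of $C$. It resolves the two circular points using Puiseux series, counts the nodes (there are $200$ when $k=5$) by intersecting ellipses with fewer foci, and subtracts all the delta invariants from the arithmetic genus. We bypass these steps by using the $k$ distances as coordinates. Equation \eqref{eq:kellipse} then becomes linear, and the curve becomes a complete intersection whose only singularities are $n_k$ visible nodes. Section \ref{sec:genus} proves Theorem \ref{thm:genus} in this way. The later sections are needed only for Theorems \ref{thm:singularities} and \ref{thm:dual}. No result of \cite{JH} or \cite{NPS} is used.

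The surface swept out by the $k$ distances is well known. For $k=3$ it is the Cayley--Menger quartic, a Kummer surface \cite[Theorem 6.2]{CNRAS}. For general $k$ it appears in the study of rational distances \cite{CTZ}. Viewing squared distances as linear forms on a quadric is a classical device; see \cite[Section 4]{RDS} for a recent use. The description of the affine nodes by splitting the square roots into two groups is that of \cite{JH}, and for general sums of square roots it goes back to Cayley \cite[Art.~20]{Cayley}. To our knowledge, the derivation of the three theorems from a hyperplane section of the distance surface is new.

\section{Nodal Curves}\label{sec:prelim}

This section records the three textbook results that we rely on, besides B\'ezout's theorem and the residue theorem. A \emph{node} is a curve singularity analytically isomorphic to two smooth plane branches crossing transversally. An \emph{ordinary cusp} is a branch of the form $\tau\mapsto(\tau^2,\,c_2\tau^2+c_3\tau^3+\cdots)$ with $c_3\neq0$. We write $m_P$ for the multiplicity of a plane curve at $P$, and $r_P$ for its number of branches there.

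\begin{thm}[Adjunction; {\cite[Ex.~II.8.4, Ex.~III.5.5, Theorem III.7.11]{Hartshorne}, \cite[Chapter X, \S2]{ACG}}]\label{thm:adjunction}
Suppose that forms of degrees $e_1,\dots,e_{n-1}$ define, as a scheme, a curve $X\subset\CP^n$ with at worst nodes. Let $\nu:\tilde X\to X$ be the normalization, let $N$ be the sum of the points of $\tilde X$ over the nodes, and put $e=\sum e_i-n-1$. Then $X$ is connected, it has degree $\prod e_i$, its homogeneous ideal is generated by the given forms, and
\[
\Omega_{\tilde X}(N)\cong\nu^*\mathcal{O}(e).
\]
\end{thm}

Thus a form $h$ of degree $e$ determines a meromorphic differential on $\tilde X$, with simple poles at the points of $N$ where $h\neq0$ and no other poles. If $X$ is irreducible, with $\delta$ nodes and geometric genus $g$, then comparing degrees gives
\begin{equation}\label{eq:adjunction}
2g-2+2\delta=e\deg X .
\end{equation}

\begin{thm}[Generic smoothness; {\cite[Corollary III.10.7]{Hartshorne}}]\label{thm:sard}
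A morphism $W\to\C^m$ from a smooth complex variety is a submersion at every point of a generic fibre. In particular, a regular function on $W$ has only finitely many critical values.
\end{thm}

The third result is the Riemann--Hurwitz formula for the projection of a plane curve from a general point.

\begin{thm}[Class formula; {\cite[Corollary 7.2.3]{Wall}}]\label{thm:class}
The dual of an irreducible plane curve of degree $d\geq2$ and geometric genus $g$ has degree $2g-2+2d-\sum_P(m_P-r_P)$.
\end{thm}

\section{Distance Coordinates and the Genus}\label{sec:genus}

In this section, we construct the model $X$, find its singularities (Proposition \ref{prop:nodal}), and check that it is irreducible and birational to $C$ (Proposition \ref{prop:birational}).

Put $s=x+\mathrm{i}y$, $t=x-\mathrm{i}y$, $a_j=u_j+\mathrm{i}v_j$ and $b_j=u_j-\mathrm{i}v_j$. The squared distance to the $j$-th focus is then $(s-a_j)(t-b_j)$. We assume that
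\begin{equation}\label{eq:foci}
\text{the $a_i$ are distinct, the $b_i$ are distinct, and the foci are not collinear.}
\end{equation}
For real foci, this just says that they are distinct and not all on a line.

Complete the $(s,t)$-plane to $Q=\CP^1\times\CP^1$, and regard
\[
\ell_0=1,\qquad \ell_i=(s-a_i)(t-b_i)\quad(1\leq i\leq k)
\]
as forms of bidegree $(1,1)$. Since the foci are not collinear, these forms span $\langle 1,s,t,st\rangle$. Hence $[\ell_0:\dots:\ell_k]$ embeds $Q$ in $\CP^k$ as a quadric surface in a $3$-plane, cut out by $k-3$ linear forms and one quadratic form. Substituting $\rho_i^2$ for the $i$-th coordinate, we get $k-3$ quadrics and one quartic. They define a surface
\[
Y=\bigl\{[\rho_0:\dots:\rho_k]\in\CP^k : [\rho_0^2:\dots:\rho_k^2]\in Q\bigr\}
\]
with a finite map $Y\to Q$. Let $f=\rho_1+\dots+\rho_k$. Our model is the scheme
\[
X=Y\cap H,\qquad\text{where } H=\{f=r\rho_0\}.
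\]
Its affine part $X_0=X\cap\{\rho_0\neq0\}$ is given, with $\rho_0=1$, by
\begin{equation}\label{eq:affine}
\rho_i^2=(s-a_i)(t-b_i)\quad(1\leq i\leq k),\qquad f=r .
\end{equation}
So $(s,t)$ defines a finite map from $X_0$ onto $C\cap\C^2$.

\begin{eg}
For the foci $(0,0),(1,0),(0,1)$, the surface $Y$ is
\[
(\rho_0^2+\rho_1^2-\rho_2^2)^2+(\rho_0^2+\rho_1^2-\rho_3^2)^2=4\rho_0^2\rho_1^2 .
\]
Setting $\rho_0=(\rho_1+\rho_2+\rho_3)/r$ exhibits $X$ as a plane quartic, while $C$ has degree $8$.
\end{eg}

Call $\sigma\in\{\pm1\}^k$ \emph{balanced} if $\sum\sigma_i=0$. As $\sigma$ runs over the balanced vectors, we get $n_k$ points $[0:\sigma]\in\CP^k$.

\begin{prop}\label{prop:nodal}
Assume \eqref{eq:foci}. For all but finitely many $r$, the scheme $X$ is a curve with a node at each point $[0:\sigma]$ with $\sigma$ balanced, and with no other singularity.
\end{prop}

\begin{proof}
We exclude $r=0$. Let $P_0=(\infty,\infty)$ and $P_i=(a_i,b_i)$. The form $\ell_i$ vanishes simply on the two lines of $Q$ through $P_i$, and these $2k+2$ lines are distinct. So, away from $P_0,\dots,P_k$, we obtain $Y$ from $Q$ by extracting square roots of units and of independent local coordinates. Hence $Y$ is smooth except possibly at the finitely many points over $P_0,\dots,P_k$. There are three kinds of points on $X$.

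\emph{Points with $\rho_0\neq0$.} Here $X$ is the level set $f=r$ on the affine part of $Y$. By Theorem \ref{thm:sard}, it is a smooth curve once we exclude finitely many $r$: the values of $f$ over the foci, and its critical values elsewhere.

\emph{Points with $\rho_0=0$, not over $P_0$.} Here $Y$ is smooth. Its equations involve $\rho_0$ only through $\rho_0^2$, so its tangent plane contains $[1:0:\dots:0]$. That point is not on $H$. Thus $H$ is transverse to $Y$, and $X$ is a smooth curve.

\emph{Points over $P_0$.} With $\xi=1/s$ and $\eta=1/t$, the points of $Y$ over $P_0$ are the $[0:\sigma]$ with $\sigma\in\{\pm1\}^k$, and near such a point $Y$ is given by
\[
\rho_0^2=\xi\eta,\qquad \rho_i=\sigma_i\sqrt{(1-a_i\xi)(1-b_i\eta)} .
\]
The point lies on $H$ exactly when $\sigma$ is balanced. In that case
\begin{equation}\label{eq:expansion}
f=-\tfrac12(\alpha\xi+\beta\eta)+\cdots,\qquad\text{where }\ \alpha=\sum\sigma_ia_i,\quad\beta=\sum\sigma_ib_i .
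\end{equation}
Eliminating $\rho_0=f/r$ identifies $X$ locally with the plane curve $f^2=r^2\xi\eta$. Its tangent cone is
\begin{equation}\label{eq:cone}
(\alpha\xi+\beta\eta)^2=4r^2\xi\eta ,
\end{equation}
with discriminant $16r^2(r^2-\alpha\beta)$. So the point is a node unless $r^2=\alpha\beta$.
\end{proof}

The configurations excluded in this proof form a constructible set, which contains only finitely many $r$ for each choice of foci satisfying \eqref{eq:foci}. It therefore has positive codimension, and a generic configuration avoids it. We assume from now on that ours does. Theorem \ref{thm:adjunction} then applies to $X\subset\CP^k$, with
\begin{equation}\label{eq:numbers}
\deg X=2^{k-3}\cdot4=2^{k-1},\qquad e=1+2(k-3)+4-(k+1)=k-2 .
\end{equation}
For a nonempty set $I\subseteq\{1,\dots,k\}$, write $f_I=\sum_{i\in I}\rho_i$.

\begin{prop}\label{prop:birational}
The curve $X$ is irreducible and birational to $C$.
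\end{prop}

\begin{proof}
Suppose that $X$ is reducible. Since it is connected, the two branches at some node $[0:\sigma]$ lie on different components. Renumber the foci so that $\sigma_1=\dots=\sigma_{k/2}=1$. The form
\[
h=\rho_1^{k/2-1}\prod_{i=2}^{k/2}(\rho_1+\rho_i)
\]
has degree $k-2$. It is nonzero at $[0:\sigma]$ and vanishes at every other node, because $\pm\sigma$ are the only balanced vectors whose first $k/2$ entries agree. The differential determined by $h$ thus has exactly two poles, both simple, on different components of $\tilde X$. This contradicts the residue theorem.

By Theorem \ref{thm:adjunction}, the only linear forms vanishing on $X$ are the multiples of $f-r\rho_0$. So $\rho_0$ and each $f_I$ have only finitely many zeros on $X$; in particular, $X_0$ is dense. Two distinct points of $X_0$ over the same $(s,t)$ differ by changing the signs of the $\rho_i$ with $i$ in some nonempty set $I$. As $f=r$ at both, $f_I$ vanishes at them. Hence $X_0\to C$ is injective outside a finite set, and so it is birational.
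\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
By Propositions \ref{prop:nodal} and \ref{prop:birational}, the curve $C$ is irreducible and birational to $X$, which has $n_k$ nodes. Now \eqref{eq:adjunction} and \eqref{eq:numbers} give
\[
2g_k-2+2n_k=(k-2)2^{k-1}.\qedhere
\]
\end{proof}

\section{Singularities at Infinity}\label{sec:infinity}

From here on the configuration is generic. Since $\tilde X$ is also the normalization of $C$, its points correspond to the branches of $C$. In this section, we parametrize the branches coming from points with $\rho_0=0$. We use the coordinates $[s:t:z]$ on $\CP^2$, in which the circular points are $[1:0:0]$ and $[0:1:0]$. We may assume that the sums $\alpha,\beta$ in \eqref{eq:expansion} are nonzero for every balanced $\sigma$.

With $\xi=1/s$, the part of $Y$ near $s=\infty$, $t\neq\infty$ is given, up to the overall sign of $\rho$, by
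\begin{equation}\label{eq:chart}
\rho_0^2=\xi,\qquad \rho_i^2=(1-a_i\xi)(t-b_i).
\end{equation}
The points of $X$ with $s=\infty$ are the zeros of $f$ on the curve
\[
B=\bigl\{[\rho_1:\dots:\rho_k] : [\rho_1^2:\dots:\rho_k^2]=[t-b_1:\dots:t-b_k]\text{ for some }t\in\CP^1\bigr\}.
\]

\begin{lem}\label{lem:infinity}
The form $f$ has exactly $2^{k-2}-n_k$ zeros on $B$ with $t\neq\infty$. They are simple, they have distinct values of $t$, and no $\rho_i$ with $1\leq i\leq k$ vanishes at any of them.
\end{lem}

\begin{proof}
Let the $b_i$ vary, by considering the map
\[
(t,\rho_1,\dots,\rho_k)\longmapsto(t-\rho_1^2,\dots,t-\rho_k^2)=(b_1,\dots,b_k)
\]
on the hyperplane $\{f=0\}\subset\C^{k+1}$. This hyperplane is smooth of dimension $k$. By Theorem \ref{thm:sard}, a generic fibre is finite and reduced, so the zeros are simple. For $I\neq\{1,\dots,k\}$, the subspace $\{f=f_I=0\}$ has dimension $k-1$, so a generic fibre misses it. In particular, no $\rho_i$ vanishes. Two zeros with the same $t$ differ by sign changes on a set $I$ with $f_I=0$. Then $I=\{1,\dots,k\}$, and they are the same point of $B$.

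Finally, $B$ is the preimage of a line in $\CP^{k-1}$ under squaring, so it is a complete intersection of $k-2$ quadrics. By B\'ezout's theorem, $f$ has $2^{k-2}$ zeros on it. Those with $t=\infty$ are the $n_k$ points given by balanced vectors, and they are simple by \eqref{eq:expansion} with $\xi=0$.
\end{proof}

\begin{prop}\label{prop:infinity}
At each circular point, $C$ consists of $2^{k-2}-n_k$ ordinary cusps with distinct tangents, none of which is the line $z=0$. It meets that line in $2n_k$ further points, at which it is smooth and transverse to the line.
\end{prop}

\begin{proof}
Take one of the zeros in Lemma \ref{lem:infinity}, say with $t=t_0$. Near it, \eqref{eq:chart} makes $f$ an analytic function of $(\xi,t)$ with $\partial f/\partial t\neq0$. Solving the equation $f(\rho_0^2,t)=r\rho_0$ of $X$ gives $t=t_0+c\rho_0+\cdots$ with $c\neq0$. The corresponding branch of $C$ is
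\[
[s:t:1]=[1:\xi t:\xi]=[1:t_0\rho_0^2+c\rho_0^3+\cdots:\rho_0^2].
\]
This is an ordinary cusp at $[1:0:0]$ with tangent $t=t_0z$. Exchanging the roles of $s$ and $t$ gives the cusps at $[0:1:0]$.

It remains to consider the $2n_k$ branches of $X$ at its nodes. By \eqref{eq:cone}, each has the form $\eta=\lambda\xi+\cdots$, where $\lambda$ is one of the two distinct nonzero roots of
\begin{equation}\label{eq:lambda}
(\alpha+\beta\lambda)^2=4r^2\lambda .
\end{equation}
Its image $[\eta/\xi:1:\eta]$ is a smooth branch crossing $z=0$ transversally at $[\lambda:1:0]$. Suppose that two balanced vectors $\sigma'\neq\pm\sigma$ share a root $\lambda$. Then $\alpha+\beta\lambda=\pm(\alpha'+\beta'\lambda)$. For generic foci $\beta\neq\pm\beta'$, so the foci alone leave at most two possibilities for $\lambda$, and \eqref{eq:lambda} leaves finitely many for $r$. Hence the $2n_k$ points $[\lambda:1:0]$ are generically distinct.
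\end{proof}

\section{Affine Singularities}\label{sec:affine}

In this section, we show that the map $X_0\to C$ creates only nodes, and we locate them. The one genericity statement needed is the following.

\begin{lem}\label{lem:affine}
At each point of $X_0$, at most one of the sums $f_I$ vanishes. If $f_I$ vanishes and $|I|\geq2$, then no $\rho_i$ vanishes, and $f$ and $f_I$ have independent differentials on $Y$ at that point.
\end{lem}

\begin{proof}
Let the foci vary, and consider
\[
W=\bigl\{(s,t,a,b,\rho) : \rho_i^2=(s-a_i)(t-b_i)\text{ for }1\leq i\leq k\bigr\}.
\]
The fibres of $(a,b,f):W\to\C^{2k+1}$ are the curves \eqref{eq:affine}. Every fibre of $\rho:W\to\C^k$ has dimension $k+2$. For $I\neq J$ the forms $f_I$ and $f_J$ are linearly independent, so $\{f_I=f_J=0\}\subset W$ has dimension $2k$. It therefore misses the generic curve \eqref{eq:affine}. This proves the first claim, and also the claim about $\rho_i=f_{\{i\}}$.

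On the open set of $W$ where no $\rho_i$ vanishes, we can solve for the $b_i$ and use $(s,t,a,\rho)$ as coordinates. There the locus $\{f_I=0\}$ is smooth of dimension $2k+1$. By Theorem \ref{thm:sard}, its generic fibre over $\C^{2k+1}$ is finite and reduced. This says that $f=r$ and $f_I=0$ meet transversally on $Y$.
\end{proof}

\begin{prop}\label{prop:affine}
The singularities of $C\cap\C^2$ are nodes. They are the images of the points of $X_0$ at which $f_I=0$ for some $I$ with $2\leq|I|\leq k-1$.
\end{prop}

\begin{proof}
The map $X_0\to\C^2$ is an immersion. Indeed, by \eqref{eq:affine}, a tangent vector in the kernel of its differential satisfies $\rho_i\dot\rho_i=0$ for all $i$ and $\sum\dot\rho_i=0$. At most one $\rho_i$ vanishes, so $\dot\rho=0$.

The other points in the fibre through $\rho\in X_0$ arise by changing signs on a set $I$ with $f_I=0$. By Lemma \ref{lem:affine} there is at most one such $I$, and $|I|\leq k-1$ because $r\neq0$. If there is none, or if $|I|=1$, then the fibre is a single point and $C$ is smooth at its image. Otherwise no $\rho_i$ vanishes, the fibre has exactly two points, and $s,t$ are local coordinates on $Y$ at $\rho$. In these coordinates the two branches of $C$ are $f=r$ and $f-2f_I=r$. They cross transversally by Lemma \ref{lem:affine}.
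\end{proof}

In other words, as stated in \cite{JH}, the nodes are the affine points where the ellipse of radius $0$ with foci indexed by $I$ meets the ellipse of radius $r$ with the remaining foci.

\begin{proof}[Proof of Theorem \ref{thm:singularities}]
Combine Propositions \ref{prop:infinity} and \ref{prop:affine}.
\end{proof}

\section{Dual Curve}\label{sec:dual}

All the terms of the class formula are now available.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
By Proposition \ref{prop:infinity}, the curve $C$ has $\kappa=2^{k-1}-2n_k$ cuspidal branches. Intersecting with $z=0$ shows that its degree is $2\kappa+2n_k=2^k-2n_k$. Nodes contribute nothing to $\sum(m_P-r_P)$, so this sum equals $\kappa$. Theorems \ref{thm:genus} and \ref{thm:class} give
\begin{align*}
d_k^\vee&=\bigl((k-2)2^{k-1}-2n_k\bigr)+2\bigl(2^k-2n_k\bigr)-\bigl(2^{k-1}-2n_k\bigr)\\
&=(k+1)2^{k-1}-4n_k .\qedhere
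\end{align*}
\end{proof}

\section{Conclusion and Future Work}

In distance coordinates, the genus of the $k$-ellipse comes from a single application of adjunction, and the parity of $k$ enters only through the $n_k$ points $[0:\sigma]$. The singularities of the plane curve are produced by the map from this model to the plane.

For $k=3$, the smooth plane quartic $X$ is the canonical model of $C$. Jiang and Han \cite{JH} ask whether all smooth quartics occur in this way. They do not: after a similarity has fixed two of the foci, only three parameters remain, while curves of genus $3$ have six moduli. It would be interesting to characterize the quartics that do occur, and to determine the genus at the exceptional radii of Proposition \ref{prop:nodal}.

\begin{thebibliography}{9}

\bibitem{ACG}
E.~Arbarello, M.~Cornalba and P.~A.~Griffiths, \emph{Geometry of Algebraic Curves, Volume II}, Springer, 2011.

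\bibitem{Cayley}
A.~Cayley, \emph{On polyzomal curves, otherwise the curves $\sqrt U+\sqrt V+\&c.=0$}, Trans. Roy. Soc. Edinburgh \textbf{25} (1868), 1--110; Collected Mathematical Papers, vol.~VI, no.~414.

\bibitem{CNRAS}
M.~Compagnoni, R.~Notari, A.~A.~Ruggiu, F.~Antonacci and A.~Sarti, \emph{The algebro-geometric study of range maps}, arXiv:1604.08076.

\bibitem{CTZ}
P.~Corvaja, A.~Turchet and U.~Zannier, \emph{Rational distances from given points in the plane}, arXiv:2403.02030.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{JH}
Y.~Jiang and W.~Han, \emph{Singularities and genus of the $k$-ellipse}, arXiv:1908.01414.

\bibitem{NPS}
J.~Nie, P.~A.~Parrilo and B.~Sturmfels, \emph{Semidefinite representation of the $k$-ellipse}, in: Algorithms in Algebraic Geometry, IMA Vol. Math. Appl. 146, Springer, 2008, 117--132; arXiv:math/0702005.

\bibitem{RDS}
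\emph{On rational distance sets in Euclidean space (Erd\H{o}s Problem 212)}, preprint, arXiv:2612.20755.

\bibitem{Wall}
C.~T.~C.~Wall, \emph{Singular Points of Plane Curves}, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
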